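# A pigeonhole proof that transitive cw-hyperbolic homeomorphisms do not induce shadowing on continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho and Darji proved that if $f$ is a transitive continuum-wise hyperbolic homeomorphism, such as a transitive Anosov diffeomorphism, then the induced map on the hyperspace of continua does not have the shadowing property. We give a short elementary proof under weaker hypotheses. It replaces the spectral decomposition and the theory of stable and unstable continua by the pigeonhole principle for a finite cover. An independent last section gives short proofs of their two theorems on dendrites.

## 1. Introduction

### Definitions

Let $(X,d)$ be a compact metric space and $f\colon X\to X$ a homeomorphism. A *$\delta$-pseudo-orbit* is a sequence $(x_n)_{n\in\mathbb Z}$ with $d(f(x_n),x_{n+1})<\delta$ for all $n$. A point $z$ *$\varepsilon$-shadows* it if $d(f^n(z),x_n)<\varepsilon$ for all $n$. The map $f$ has *shadowing* if for every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit is $\varepsilon$-shadowed.

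A *continuum* is a nonempty compact connected set. It is *nondegenerate* if it has more than one point. Let $C(X)$ be the space of continua in $X$ with the Hausdorff metric $d_H$, and let $C(f)$ be the induced map $A\mapsto f(A)$.

The map $f$ is *transitive* if for all nonempty open $U,V$ there is $n\ge1$ with $f^n(U)\cap V\neq\emptyset$. It is *non-wandering* if this holds whenever $U=V$. If $f$ is non-wandering, so is $f^{-1}$.

Let $W^s_r(x)$ be the set of $y$ with $d(f^n(x),f^n(y))\le r$ for all $n\ge0$. Define $W^u_r(x)$ in the same way with $n\le 0$. Let $C^s_r(x)$ and $C^u_r(x)$ be the components of $x$ in these two sets.

The map $f$ is *cw-expansive* [K] if, for some $c>0$, every set $W^s_c(x)\cap W^u_c(x)$ is totally disconnected. In that case

$$
\text{every continuum } K \text{ with } \operatorname{diam} f^n(K)\le c \text{ for all } n\in\mathbb Z \text{ is a point.} \tag{1}
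$$

It is *cw-hyperbolic* [ACCV] if, in addition, for every $r>0$ there is $\rho>0$ such that

$$
C^s_r(x)\cap C^u_r(y)\ne\emptyset\quad\text{whenever } d(x,y)<\rho. \tag{2}
$$

### Previous results

Fernández and Good [FG] proved that $f$ has shadowing if and only if the induced map on all nonempty compact subsets does. For $C(f)$ this equivalence fails. Arbieto and Bohorquez [AB] showed this for Morse–Smale diffeomorphisms of the circle and the north–south map of the 2-sphere. Katić and Milinković [KM] showed it for time-one maps of Morse–Smale gradient flows. For hyperbolic systems the result is the following.

**Theorem A** (Carvalho–Darji [CD, Theorem 2.10]). *If $f$ is a transitive cw-hyperbolic homeomorphism of an infinite compact metric space, then $C(f)$ does not have shadowing. In particular, this holds for transitive Anosov diffeomorphisms of closed manifolds of dimension at least two.*

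The exclusion of finite spaces is implicit in [CD]. It is necessary, as a single periodic orbit shows.

To my knowledge, the proof in [CD] is the only one in the literature. It has three stages.

1. An iterate of $f$ is shown to be mixing by the spectral decomposition [ACCV, Corollary 2.2]. That result rests on the L-shadowing theorem of [ACCV], which rests on the construction of a hyperbolic cw-metric.
2. Mixing and (2) are used to show that global stable and unstable continua are dense. This gives a large stable continuum close to a large unstable one.
3. The pseudo-orbit that jumps from the unstable continuum to the stable one is shown not to be shadowed. This uses Kato's theorem that local stable continua contract, and [A, Proposition 2.3.1].

### What is new

We prove the following statement, which contains Theorem A.

**Theorem 1.** *Let $f$ be a non-wandering cw-expansive homeomorphism of an infinite, locally connected, compact metric space $X$. Then $C(f)$ does not have shadowing.*

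The main contribution is the proof. Start from a point, apply $f$, thicken slightly, and repeat. By the pigeonhole principle, this fills a component of $X$ in finitely many steps. The same process for $f^{-1}$, read backwards, shrinks that component to a point. No true orbit of a continuum can follow this pseudo-orbit.

None of the results in stages 1–3 is used. Beyond elementary point-set topology, the proof of Theorem 1 quotes one textbook fact, which [CD] also uses.

> **Boundary bumping** [N, Corollary 5.5]. Every nondegenerate metric continuum contains nondegenerate subcontinua of arbitrarily small diameter.

The plan of using a pseudo-orbit that is small at both ends and large in the middle, and then passing to a small subcontinuum, comes from [CD]. Our construction of the pseudo-orbit is different. It adapts Conley's observation [C] that pseudo-orbits generate trapping regions. Lemma 2 below is an analogue for continua of the fact that chain recurrence on a connected space implies chain mixing [RW]. Compare also "exactness by chains" in [FGPR].

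## 2. The proof

Let $X$ be compact and locally connected, so that every point has arbitrarily small connected neighbourhoods. Taking closures and using compactness, we get finite families $\mathcal G$ of arbitrarily small continua whose interiors cover $X$. Given such a family and a continuum $A$, put

$$
\operatorname{St}A=\bigcup\{G\in\mathcal G: G\cap A\neq\emptyset\}.
$$

Then $\operatorname{St}A$ is a continuum that contains $A$ in its interior. The operation $\operatorname{St}$ takes only finitely many values.

**Lemma 2.** *Let $g$ be a non-wandering homeomorphism of $X$, let $Y$ be a component of $X$, and let $x\in Y$. Put $A_0=\{x\}$ and $A_{n+1}=\operatorname{St}g(A_n)$. Then $A_n=g^n(Y)$ for all large $n$.*

*Proof.* By the pigeonhole principle, $A_k=A_{k+m}$ for some $k,m\ge1$. Call this continuum $A$. Since $g(A_n)\subset\operatorname{int}A_{n+1}$ for every $n$, we have $g^m(A)\subset\operatorname{int}A$.

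Consider the open set $U=(\operatorname{int}A)\setminus g^m(A)$. For $j\ge1$, the set $g^{jm}(U)$ lies in $g^m(A)$ and so misses $U$. Thus an orbit visits $U$ at most once in each residue class of times modulo $m$, and at most $m$ times in all.

If $U$ were nonempty, the non-wandering property would give nonempty open sets $U_0=U$ and $U_{i+1}=U_i\cap g^{-n_i}(U_i)$, with $n_i\ge1$. By induction, the forward orbit of each point of $U_i$ visits $U$ at least $i+1$ times. This is impossible for $i=m$, so $U=\emptyset$.

Hence $g^m(A)=\operatorname{int}A$ is open, and therefore $A$ is open. Being open, closed and connected, $A=A_k$ is a component of $X$. It contains $g^k(x)$, so it equals $g^k(Y)$. For $n\ge k$, the continuum $A_n$ contains the component $g^{n-k}(A_k)=g^n(Y)$, and so equals it. ∎

**Proof of Theorem 1.** The components of $X$ are open, so there are finitely many, and $f$ permutes them. Since $X$ is infinite, some component $Y$ is nondegenerate. Fix $x\in Y$, take $c$ as in (1), and put

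$$
\varepsilon=\tfrac12\min\{c,\operatorname{diam}Y\}.
$$

Given any $\delta>0$, we construct a $\delta$-pseudo-orbit of $C(f)$ that is not $\varepsilon$-shadowed.

Choose $\mathcal G$ so that $G$ and $f(G)$ have diameter less than $\delta$ for every $G\in\mathcal G$. Define

$$
A_0=B_0=\{x\},\qquad A_{n+1}=\operatorname{St}f(A_n),\qquad B_{n+1}=\operatorname{St}f^{-1}(B_n).
$$

The set $A_{n+1}$ contains $f(A_n)$ and is a union of sets $G$ that meet $f(A_n)$. The set $f(B_{n+1})$ contains $B_n$ and is a union of sets $f(G)$ that meet $B_n$. Therefore

$$
d_H(f(A_n),A_{n+1})<\delta,\qquad d_H(f(B_{n+1}),B_n)<\delta.
$$

Take a large $N$ with $f^N(Y)=Y$. Lemma 2, applied to $f$ and to $f^{-1}$, gives $A_N=Y=B_N$. So

$$
\dots,\ \{f^{-1}(x)\},\ A_0,\ A_1,\ \dots,\ A_N=B_N,\ \dots,\ B_1,\ B_0,\ \{f(x)\},\ \dots
$$

is a $\delta$-pseudo-orbit of $C(f)$. With $A_0$ at time $0$, it equals $Y$ at time $N$ and is a singleton at all times outside $[0,2N]$.

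Suppose that a continuum $K$ $\varepsilon$-shadows it. Compact sets at Hausdorff distance less than $\varepsilon$ have diameters differing by less than $2\varepsilon$. Hence $\operatorname{diam}f^N(K)>0$, so $K$ is nondegenerate, and

$$
\operatorname{diam}f^n(K)\le c\qquad\text{for all } n\notin[0,2N].
$$

By boundary bumping and the uniform continuity of $f^0,\dots,f^{2N}$, there is a nondegenerate continuum $K'\subset K$ with $\operatorname{diam}f^n(K')\le c$ for $0\le n\le 2N$. Since $K'\subset K$, this bound holds for all $n\in\mathbb Z$, contradicting (1). ∎

**Proof of Theorem A.** A transitive map is non-wandering, so we only need local connectedness, which was already noted in [ACCV]. Take $r$ and $\rho$ as in (2). If $d(x,y)<\rho$, then $C^s_r(x)\cup C^u_r(y)$ is a connected set that contains $x$ and $y$ and lies in the closed $3r$-ball about $x$. So the component of $x$ in that ball is a neighbourhood of $x$. As $r$ is arbitrary, $X$ is locally connected, and Theorem 1 applies.

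Theorem 1 also applies directly to transitive Anosov diffeomorphisms, since they are expansive and manifolds are locally connected. ∎

## 3. The dendrite theorems

This section is not needed for Theorem A. It gives short proofs of the other two results announced in the abstract of [CD].

A *dendrite* is a locally connected metric continuum containing no simple closed curve. Any two distinct points of a dendrite are joined by a unique arc, and every connected subset containing both points contains that arc (see [N, Theorem 10.10]). Consequently, any intersection of connected subsets of a dendrite is connected. Here the empty set counts as connected.

In this section pseudo-orbits are indexed by $n\ge0$, as is necessary for non-invertible maps. For a homeomorphism of a compact space, one-sided shadowing implies two-sided shadowing: shadow $(x_n)_{n\ge -j}$ and take a limit point, as $j\to\infty$, of the positions at time $0$.

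### Monotone maps

A continuous map is *monotone* if the preimage of each point is connected.

**Theorem B** ([CD, Theorem 3.6]). *A monotone map $f$ of a dendrite $D$ has shadowing if and only if $C(f)$ does.*

The shadowing continuum below is the one used in [CD]. The simplification is that we verify directly that it works, without the Fernández–Good theorem.

*Proof.* If a continuum $\varepsilon$-shadows a sequence of singletons $\{x_n\}$, then each of its points $\varepsilon$-shadows $(x_n)$. This proves the "if" direction.

For the converse, first note that $f^{-1}(L)$ is connected whenever $L$ is closed and connected. Indeed, a partition of $f^{-1}(L)$ into two nonempty compact sets cannot split a fibre. Its image would therefore be a partition of the connected set $L\cap f(D)$ into two nonempty compact sets.

Given $\varepsilon>0$, take $\mathcal G$ as in Section 2, with members of diameter less than $\varepsilon$. By the Lebesgue number lemma, there is $\eta\in(0,\varepsilon)$ such that any two points at distance less than $\eta$ lie in a common member of $\mathcal G$. Choose $\delta$ so that every $\delta$-pseudo-orbit of $f$ is $\eta$-shadowed. For a $\delta$-pseudo-orbit $(K_n)$ of $C(f)$, the set

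$$
K=\bigcap_{n\ge0}f^{-n}(\operatorname{St}K_n)
$$

is compact and connected.

Fix $n$ and $a\in K_n$. Since $d_H(f(K_j),K_{j+1})<\delta$ for every $j$, we can extend $a_n=a$ forwards and backwards to a $\delta$-pseudo-orbit $(a_j)_{j\ge0}$ with $a_j\in K_j$. A point that $\eta$-shadows it belongs to $K$. So $K$ is nonempty and $d(a,f^n(K))<\eta$. Since also $f^n(K)\subset\operatorname{St}K_n$, we get $d_H(f^n(K),K_n)<\varepsilon$. ∎

### Universal dendrites

The *order* of a point of a dendrite is the number of components of its complement. A *branch point* is a point of order at least $3$. For $3\le n\le\omega$, the classical *universal dendrite of order $n$* is a nondegenerate dendrite in which every branch point has order $n$ and every arc contains a branch point. These properties determine it up to homeomorphism [ChD, Theorem 6.2].

**Theorem C** ([CD, Theorem 3.26]). *The universal dendrite $W$ of order $n$ admits a homeomorphism with shadowing.*

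The proof in [CD] uses an inverse limit of iterated combs. We instead shift a chain of copies of $W$. The verification of shadowing is the usual north–south argument, as in [CD, Proposition 3.20].

*Proof.* Every nondegenerate continuum has at least two non-cut points [N, Chapter VI]. Choose two such points $a,b\in W$. For $j\in\mathbb Z$, let $Z_j$ be a copy of $W$ with its metric scaled by $2^{-|j|}$. Glue the point $b$ of $Z_j$ to the point $a$ of $Z_{j+1}$, and measure distances between different copies through these junctions. The completion $Z$ adds two points $\pm\infty$. They have neighbourhood bases consisting of the connected sets

$$
P_k=\{-\infty\}\cup\bigcup_{j\le-k}Z_j,\qquad Q_k=\{+\infty\}\cup\bigcup_{j\ge k}Z_j\qquad(k\ge1).
$$

The space $Z$ is a locally connected continuum. A simple closed curve has no cut point, so it cannot cross a junction and would have to lie in one $Z_j$. Hence $Z$ is a dendrite. The points $\pm\infty$ have order $1$, the junctions have order $2$, and all other points keep the order they had in $W$. Every arc has a subarc in some $Z_j$ and so contains a branch point. Thus $Z$ is homeomorphic to $W$.

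Let $h$ be the homeomorphism of $Z$ that fixes $\pm\infty$ and carries each $Z_j$ to $Z_{j+1}$ by the natural identification. Shadowing on a compact space does not depend on the compatible metric, so it suffices to show that $h$ has shadowing.

Given $\varepsilon>0$, choose $k$ so that $P_k$ and $Q_k$ have diameter less than $\varepsilon$. Choose $\eta\in(0,\varepsilon)$ so that the $\eta$-neighbourhoods of $P_{k+1}$ and $Q_{k+1}$ lie in $P_k$ and $Q_k$ respectively. Put $N=2k+2$, so that $h^N(Z\setminus P_{k+2})\subset Q_{k+1}$. By uniform continuity, there is $\delta\in(0,\eta)$ such that every $\delta$-pseudo-orbit $(x_i)$ satisfies

$$
d(h^j(x_t),x_{t+j})<\eta\qquad\text{for all } t\ge0 \text{ and } 0\le j\le N.
$$

If a $\delta$-pseudo-orbit $(x_i)$ stays in $P_{k+2}$, then $-\infty$ $\varepsilon$-shadows it. Otherwise let $t$ be the first index with $x_t\notin P_{k+2}$, and put $z=h^{-t}(x_t)$.

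- Suppose $0\le i<t$. Then $h(x_{t-1})\in P_{k+1}$, so $x_t\in P_k$. Hence both $x_i$ and $h^i(z)$ lie in $P_k$.
- Suppose $t\le i\le t+N$. Then $d(h^i(z),x_i)<\eta$ by the choice of $\delta$.
- Suppose $i>t+N$. We have $h^{t+N}(z)\in Q_{k+1}$, so $x_{t+N}\in Q_k$. Since $h(Q_k)=Q_{k+1}$ and $\delta<\eta$, neither sequence leaves $Q_k$ afterwards. Hence both $x_i$ and $h^i(z)$ lie in $Q_k$.

So $z$ $\varepsilon$-shadows $(x_i)$. ∎

The statement in [CD] also includes $n=1$, a point, and $n=2$, an arc. The first case is trivial, and the construction above covers the second.
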